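\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\f}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Closures of conjugacy classes]
{Closures of conjugacy classes in twisted wonderful compactifications}
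\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $G$-stable pieces of a twisted wonderful
compactification meet the closure of an arbitrary conjugacy class.
In characteristic zero we express the answer by a character formula,
and we describe the closure orbit by orbit. The case of a regular
class is due to He and to He and Thomsen.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group of adjoint type over an
algebraically closed field $k$. Fix a maximal torus $T$ inside a Borel
subgroup $B$, and write $W$ for the Weyl group and $I$ for the set of
simple roots. Let $\s$ be a diagram automorphism, possibly trivial,
and let $G_\s$ be the component $G\s$ of $G\rtimes\la\s\ra$. By a
conjugacy class we mean an orbit of $G$ acting on $G_\s$ by
conjugation.

The wonderful compactification $X_\s$ of $G_\s$ has one
$G\times G$-orbit $Z_{J,\s}$ for each $J\subset I$. Lusztig \cite{L1}
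divided $Z_{J,\s}$ into $G$-stable pieces $Z^w_{J,\s}$, where $w$ runs
through the set $W^{\s(J)}$ of minimal representatives of
$W/W_{\s(J)}$. The $\diag(G)$-orbits in a piece are represented by
points $[y]_J$ with $y\in Ln$. Here $n=\dot w\s$, and $L$ is a Levi
subgroup, normalized by $n$, of the standard Levi subgroup $L_J$.

A basic question about $X_\s$ is which of these orbits lie in the
closure $\bar C$ of a given conjugacy class $C$. The case that has
been studied is that of a Steinberg fiber, which amounts to taking $C$
regular. After computations in small rank by Lusztig \cite{L1} and
partial results by Springer \cite{Sp}, it was settled by He \cite{H1}
for $\s=1$ and by He and Thomsen \cite{HT} in general. The boundary is
then the union of the pieces for which $w$ lies in no proper
$\s$-stable standard parabolic subgroup of $W$. For other classes the
answer must be of a different kind. For instance, if
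$\dim C\le\dim G/B$, the boundary of $C$ is too small to contain a piece.

In this paper we treat all conjugacy classes. To a piece $Z^w_{J,\s}$
we attach a parabolic subgroup $Q$ with Levi subgroup $L$, and an
explicit cone $V^w_J$ of rational cocharacters (see 2.3). The double
coset $QnQ$ has a projection $\mu:QnQ\to Ln$. Let $\cS^w_J$ be the open
set of elements of $QnQ$ which are $\nu$-semistable for some
$\nu\in V^w_J$ (see 3.2). For $G=PGL_r$ and $\s=1$, the cocharacter
$\nu$ defines a filtration of $k^r$ of degree zero, and $g$ is
$\nu$-semistable if no $g$-stable subspace has positive degree. Our
main result is the following.

\begin{stmt}{Theorem}
Let $C$ be a conjugacy class in $G_\s$, let $J\subset I$ and let
$w\in W^{\s(J)}$.

{\rm (1)} $\bar C$ meets $Z^w_{J,\s}$ if and only if $C$ meets $\cS^w_J$.

{\rm (2)} Assume that $k$ has characteristic zero, and let $y\in Ln$.
Then $[y]_J\in\bar C$ if and only if $y$ lies in the closure of
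$\mu(C\cap\cS^w_J)\,Z(L_J)$ in $Ln$.
\end{stmt}

In characteristic zero the condition in (1) can be read off from
characters. It is equivalent to the nonvanishing, along a suitable
ray of weights, of the constant term of an explicit product
(Theorem 7.2). One factor is the trace of a Demazure operator and
is independent of $C$. The other is given by the weighted Dynkin
diagram of the unipotent part of $C$.

It follows that the set of pieces meeting $\bar C$ does not change when
the semisimple part of $C$ varies with a fixed centralizer. We also show
that $\bar C$ meets $Z_{J,\s}$ exactly when $k[C]$ contains a simple
module whose highest weight has stabilizer $W_J$. Finally, the
connection between regular classes and Coxeter elements found in
\cite{H1} and \cite{HT} extends to all elliptic elements of minimal
length (Corollary 7.4). This describes Lusztig's map from elliptic
classes of $W$ to unipotent classes in terms of the compactification.

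The proofs use several earlier ideas. Points over Laurent series
fields were brought into this problem by Springer \cite{Sp}. The link
between such points and semistability is Laffaille's theorem
\cite{La}. Section 3 proves a variant of it by the fixed point method
of Kapovich, Leeb and Millson \cite{KLM} and of Cornut \cite{C2}; for a
related comparison with branching to Levi subgroups, see \cite{HKM}.
In Section 5 we treat $\mu$ as a group-valued moment map, in the spirit
of \cite{AMM} and \cite{Bo}, and we are guided by the structure theory
of Hamiltonian varieties due to Knop and Losev (see \cite{Lo}). What
we need from these two circles of ideas is proved directly.

\section{$G$-stable pieces and double cosets}

\subsection*{2.1}
Let $R$ be the set of roots and $R_J$ the set of roots of $L_J$. Put
$V=X_*(T)\otimes\mathbb R$, with the scalar product
$(x,x')=\sum_{\alpha\in R}\la\alpha,x\ra\la\alpha,x'\ra$. For $x\in V$,
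let $P(x)\supset T$ be the parabolic subgroup whose roots satisfy
$\la\alpha,x\ra\ge0$, and let $U(x)$ be its unipotent radical. Let
$P_J\supset B$ be the standard parabolic subgroup, $P_J^-$ its opposite,
and $V_J$ the set of rational $\lambda\in V$ with $P(\lambda)=P_J$.

Throughout, $C$ is a conjugacy class. Closures in $G_\s$ are written
$\cl(\cdot)$, and $\bar C$ is the closure in $X_\s$.

\subsection*{2.2}
Let $X$ be the wonderful compactification of $G$ (\cite{DP},
\cite{Str}). For a cocharacter $\lambda\in V_J$, the point
$h_J=\lim_{t\to0}\lambda(t)$ depends only on $J$. Its stabilizer in
$G\times G$ consists of the pairs in $P^-_J\times P_J$ whose two entries
have the same image in $L_J/Z(L_J)$. Twisting the action of the second
factor by $\s$ gives $X_\s$. For $x\in G_\s$ put
$$[x]_J=\lim_{t\to0}x\lambda(t)\in Z_{J,\s}.$$
Then $Z^w_{J,\s}=\diag(G)[B\dot w\s]_J$. By the description of the
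stabilizer, $(g,g)[x]_J=[x']_J$ holds if and only if
\begin{equation}\label{stab}
g\in P_J\quad\text{and}\quad x'\in g\,x\,l^{-1}Z(L_J)\,U(-\lambda),
\end{equation}
where $l$ is the image of $g$ in $L_J$.

\subsection*{2.3}
Fix $w\in W^{\s(J)}$ and put $n=\dot w\s$. Then $n$ preserves the sign
of every root in $R_J$. Let $L\supset T$ be the Levi subgroup whose
roots are the $\alpha$ with $n^i\alpha\in R_J$ for all $i$. On the
positive roots of $L$, the map $n$ cannot lower the height, so by
periodicity it preserves it. Hence $L=L_K$, where $K$ is the largest
$n$-stable subset of $J$, and $n$ normalizes $B\cap L$. By
\cite[1.4, 1.7, 1.11]{H2},
$$Z^w_{J,\s}=\diag(G)\,[Ln]_J.$$

For $\lambda\in V_J$ and small $\e>0$, consider
$(1-\e n)^{-1}\lambda=\sum_{i\ge0}\e^in^i\lambda$. Its parabolic subgroup
$Q\subset P_J$ does not depend on $\lambda$ or $\e$. Indeed, $Q$ has Levi
subgroup $L$, and a root $\alpha$ not in $L$ belongs to $Q$ exactly when
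the first term of $\alpha,n^{-1}\alpha,n^{-2}\alpha,\dots$ outside $R_J$ is
positive. We define
$$V^w_J=\{\nu\in V\text{ rational}\mid P(\nu)=Q,\ \
\nu-\e n\nu\in V_J\text{ for some }\e\in\mathbb Q\cap(0,1)\}.$$
If $U$ is the unipotent radical of $Q$, then $QnQ=U\,Ln\,U$, and we let
$$\mu:QnQ\to Ln,\qquad u\,y\,u'\mapsto y.$$
For $J=\varnothing$ we have $Q=B$, and $V^w_J$ is the set of regular
dominant rational cocharacters.

\section{Semistable elements}

\subsection*{3.1}
Let $\cB$ be the vectorial Tits building of $G$ (see \cite{C1}). It is a
complete metric space on which $G\rtimes\la\s\ra$ acts by isometries.
It contains $V$, and any two of its points lie in an apartment $gV$.
The stabilizer in $G$ of $x\in V$ is $P(x)$, and points of $V$ which
are conjugate under $G$ are conjugate under $W$. For a Borel subgroup
$B'\supset T$, the $B'$-orbit of a point $\xi$ meets $V$ in a single
point $\rho_{B'}(\xi)$.

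The product $(\xi,\xi')$, the sum $\xi+\xi'$ and the multiples $r\xi$,
$r\ge0$, can be computed in any apartment containing the points. For
$\nu\in V$ the map $\xi\mapsto\xi+\nu$ does not increase distances. To see
this, cut a segment into finitely many parts, each inside a closed Weyl
chamber. Each part lies in an apartment with $\nu$, and there the map
is a translation.

\subsection*{3.2}
Let $\nu\in V$ be rational. We call $g\in G_\s$ \emph{$\nu$-semistable} if
$$(\xi,\nu)\le0\quad\text{for all }\xi\in\cB\text{ with }g\xi=\xi.$$
This property is invariant under conjugation by $P(\nu)$.

Let $\omega_1,\dots,\omega_l$ be the sums of the fundamental coweights over
the $\s$-orbits in $I$. A point fixed by $g$ is, within one closed
chamber, a positive combination of fixed points from the orbits
$G\omega_j$. So it is enough to test $\xi\in G\omega_j$. Let $E_j$ be a simple
$G$-module whose highest weight is a positive multiple of
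$(\omega_j,\cdot)$, and extend it to $G\rtimes\la\s\ra$. Then $G\omega_j$ is
in equivariant bijection with the orbit of the highest weight line in
$\mathbb P(E_j)$. For any module $E$, let $E^{>0}$ be the sum of the
weight spaces on which $\nu$ is positive. It is stable under $P(\nu)$.
Moving $\xi$ into $V$ by $P(\nu)$, we see that $(\xi,\nu)>0$ if and only
if the line of $\xi$ lies in $E_j^{>0}$.

Thus $g$ fails to be semistable exactly when it has a fixed point on
one of $l$ projective varieties. So the semistable locus is open and is
compatible with extension of $k$. It depends only on $P(\nu)$ and on the
signs of the numbers $(u\omega_j,\nu)$, $u\in W$. We put
$$\cS^w_J=\{g\in QnQ\mid g\text{ is $\nu$-semistable for some }\nu\in V^w_J\}.$$
Finitely many $\nu$ suffice in this definition.

\subsection*{3.3}
Let $\cK$ be an algebraic closure of $k((t))$, with a compatible choice
of rational powers of $t$. Let $\cO$ be its valuation ring, and write
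$x\mapsto\bar x$ for reduction to $k$. A rational $\nu\in V$ defines
$t^\nu\in T(\cK)$.

\begin{stmt}{Lemma 3.4}
Let $\gamma\in C(\cK)\cap G_\s(\cO)\,t^\nu$. For every module $E$ of
$G\rtimes\la\s\ra$, the element $\gamma$ has no eigenvector in
$E^{>0}\otimes\cK$. In particular, $\gamma$ is $\nu$-semistable.
\end{stmt}

Proof. Use the norm defined by the lattice $E\otimes\cO$. Then $\gamma$
strictly shrinks every nonzero vector of $E^{>0}\otimes\cK$. But its
eigenvalues lie in $k^\times$. \qed

\begin{stmt}{Proposition 3.5}
If $g\in G_\s$ is $\nu$-semistable, then some $P(\nu)(\cK)$-conjugate of
$g$ lies in $G_\s(\cO)\,t^\nu$.
\end{stmt}

Proof. For $0<r<1$ the map $\xi\mapsto r\,g(\xi+\nu)$ is a contraction of
$\cB$, so it has a fixed point. Move this point into $V$ by $P(\nu)$.
We obtain $x_r\in V$ and a $P(\nu)$-conjugate $g_r$ of $g$ with
$x_r=r\,g_r(x_r+\nu)$. Hence there is an element $m\in G_\s$ normalizing
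$T$ such that
$$x_r=r\,m(x_r+\nu),\qquad g_r\in P(x_r)\,m.$$
Choose a sequence $r\to1$ along which $Tm$ and $P=P(x_r)$ are constant.
We may replace $g$ by one of the $g_r$, so that $g\in Pm$.

We have $x_r=r(1-rm)^{-1}m\nu$. So $(1-r)x_r$ tends to the orthogonal
projection $\nu_0$ of $\nu$ to $V^m$. It follows that $P\subset P(\nu_0)$,
and therefore $g$ fixes $\nu_0$. Semistability gives
$(\nu_0,\nu_0)=(\nu_0,\nu)\le0$, so $\nu_0=0$. Consequently $x_r$ tends to a
rational point $x$ with $m^{-1}x=x+\nu$ and $P\subset P(x)$. Writing
$g=pm$, we get
$$t^xg\,t^{-x}=(t^xp\,t^{-x})\,m\,t^\nu\in G_\s(\cO)\,t^\nu.\qquad\qed$$

\section{Degenerations of a conjugacy class}

\subsection*{4.1}
For an irreducible locally closed subvariety $Y\subset G_\s$ and a
rational $\nu\in V$, put
$$Y_\nu=\{\bar x\mid x\in G_\s(\cO),\ x\,t^\nu\in Y(\cK)\}.$$
This set is unchanged when $\nu$ is replaced by a positive rational
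multiple. So suppose that $\nu$ is a cocharacter. Let $\cY$ be the
closure in $G_\s\times\mathbb A^1$ of
$$\cY^\circ=\{(x,t)\mid t\neq0,\ x\nu(t)\in Y\}.$$
Every point of $\cY$ lies on a curve meeting $\cY^\circ$, so $Y_\nu$ is the
fiber of $\cY$ over $0$. Hence $Y_\nu$ is closed, it is empty or of pure
dimension $\dim Y$, and $Y_\nu=\cl(Y)_\nu$.

Now take $Y=C$. For $u\in U(-\nu)$ put $u_t=\nu(t)^{-1}u\,\nu(t)$ and
$u_0=1$. Conjugating by $u_t$, we see that
\begin{equation}\label{act}
(x,t)\mapsto(u_t\,x\,u^{-1},t)
\end{equation}
preserves $\cY^\circ$ and $\cY$. So $C_\nu\,U(-\nu)=C_\nu$. Conjugating by
$p\in P(\nu)$, with Levi component $l$, we see likewise that
$p\,C_\nu\,l^{-1}=C_\nu$.

\begin{stmt}{Lemma 4.2}
Let $x\in G_\s$. Then $[x]_J\in\bar C$ if and only if
$x\in C_\lambda Z(L_J)$ for some $\lambda\in V_J$.
\end{stmt}

Proof. If $x'\in G_\s(\cO)$ and $\lambda\in V_J$, then $x't^\lambda$
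specializes to $[\bar x']_J$. This gives one implication. Conversely,
let $\gamma\in C(\cK)$ specialize to $[x]_J$. By the Cartan decomposition
there are $g\in G(\cO)$, $x'\in G_\s(\cO)$ and a dominant rational $\lambda$
with $g\gamma g^{-1}=x't^\lambda$. Then $\lambda\in V_J$,
$\bar x'\in C_\lambda$ and $(\bar g,\bar g)[x]_J=[\bar x']_J$. Now apply
\eqref{stab} and 4.1. \qed

\begin{stmt}{Lemma 4.3}
Let $\Gamma$ be a double coset of $P(\nu)$ in $G_\s$. Then
$C_\nu\cap\Gamma$ is empty or of pure dimension $\dim C-\codim\Gamma$.
Each of its points is the reduction of some $x\in\Gamma(\cO)$ with
$x\,t^\nu\in C(\cK)$.
\end{stmt}

Proof. Assume that $\nu$ is a cocharacter, and take $Y=C$ in 4.1. Write
$P=P(\nu)$ and $H=U(-\nu)\times P$. Consider
$$\Psi:H\times\cY\to(P\backslash G_\s)\times\cY,\qquad
(u,p,x,t)\mapsto(P\,u_t\,x\,u^{-1}p,\ x,\ t).$$
This is a morphism of smooth $\cY$-schemes. Over a point $(x,0)$ it is
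the smooth map $(u,p)\mapsto Pxu^{-1}p$. So $\Psi$ is smooth on a
neighborhood of $t=0$. By \eqref{act}, the inverse image of
$(P\backslash\Gamma)\times C_\nu$ is isomorphic to
$H\times(C_\nu\cap\Gamma)$. This gives the dimension.

Let $x_0\in C_\nu\cap\Gamma$. Smooth maps are open, so $(1,1,x_0,0)$ is in
the closure of $\Psi^{-1}((P\backslash\Gamma)\times\cY^\circ)$. Applying
\eqref{act}, we find that $(x_0,0)$ is in the closure of
$\cY^\circ\cap(\Gamma\times\mathbb A^1)$. A curve through this point provides
$x$. \qed

\begin{stmt}{Proposition 4.4}
For a double coset $\Gamma$ of $P(\nu)$ the following are equivalent:

{\rm (1)} $C\cap\Gamma$ contains a $\nu$-semistable element;

{\rm (2)} $\cl(C)\cap\cl(\Gamma)$ contains a $\nu$-semistable element;

{\rm (3)} $C_\nu\cap\Gamma\neq\varnothing$.

\noindent If $N$ is an irreducible component of $C\cap\Gamma$ containing
a $\nu$-semistable element, then $N_\nu$ is nonempty and each of its
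components meets $\Gamma$.
\end{stmt}

Proof. Put $d=\dim C-\codim\Gamma$. By Lemma 4.3, the part of $C_\nu$ in
$\cl(\Gamma)-\Gamma$ is empty or has dimension less than $d$.

Clearly (1) implies (2). Assume (2). By Proposition 3.5,
$C_\nu\cap\cl(\Gamma)$ is nonempty. As $G_\s$ is smooth, its components
have dimension at least $d$, so they meet $\Gamma$. Thus (3) holds.
Assume (3). By Lemmas 4.3 and 3.4, the semistable locus of
$C\cap\Gamma$ has a $\cK$-point, and (1) follows.

Finally, $N$ is stable under conjugation by the connected group $P(\nu)$.
So $N_\nu\neq\varnothing$ by Proposition 3.5. It lies in
$C_\nu\cap\cl(\Gamma)$ and has pure dimension $\dim N\ge d$. \qed

\medskip
The next lemma is the reason for the definition of $V^w_J$. We use the
notation of 2.3.

\begin{stmt}{Lemma 4.5}
{\rm (1)} Let $\nu\in V^w_J$, and let $\lambda=\nu-\e n\nu\in V_J$ be as in
the definition of this set. Then $\mu(C_\nu\cap QnQ)\subset C_\lambda$.

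{\rm (2)} Let $\lambda\in V_J$ and $y\in C_\lambda\cap Ln$. For all small
rational $\e>0$, the element $\nu=(1-\e n)^{-1}\lambda$ lies in $V^w_J$, and
$y\in C_\nu$.
\end{stmt}

Proof. As $\nu$ is central in $L$, for $y\in(Ln)(\cK)$ and $g\in G(\cK)$
we have
\begin{equation}\label{shift}
t^{\e n\nu}\bigl(y\,g\,t^{(1-\e)\nu}\bigr)t^{-\e n\nu}
=y\,\bigl(t^{\e\nu}g\,t^{-\e\nu}\bigr)\,t^\lambda.
\end{equation}

(1) By Lemma 4.3, a point of $C_\nu\cap QnQ$ is the reduction of a product
$u'yu$, with $u,u'\in U(\cO)$ and $y\in(Ln)(\cO)$, such that
$u'yu\,t^{(1-\e)\nu}\in C(\cK)$. Conjugating by $u'^{-1}$ and changing $u$,
we may remove $u'$. Since $t^{\e\nu}u\,t^{-\e\nu}$ reduces to $1$, formula
\eqref{shift} shows that $\bar y\in C_\lambda$.

(2) Choose $g'\in G(\cO)$ with $\bar g'=1$ and $y\,g't^\lambda\in C(\cK)$.
For small $\e$, the element $g=t^{-\e\nu}g't^{\e\nu}$ is still integral and
reduces to $1$. By \eqref{shift}, $y\in C_\nu$. \qed

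\section{Levi components}

\subsection*{5.1}
In this section $k$ has characteristic zero. Our aim is to show that
no Levi components are lost in passing from the semistable part of
$C\cap QnQ$ to $C_\nu\cap QnQ$.

We write elements of $G\rtimes\la\s\ra$ and of $\f g=\operatorname{Lie}G$
as matrices in a faithful representation. The Killing form extends the
product of 2.1 and is also written $(\ ,\ )$. Given $\nu$, let
$\f g=\f u^-\oplus\f l\oplus\f u$ be the decomposition by the sign of $\nu$.
We write $a=a_-+a_0+a_+$ accordingly and put $\f q=\f l\oplus\f u$.
Superscripts denote centralizers.

In the setting of 2.3, with $P(\nu)=Q$, put $\Gamma=QnQ$. The tangent
vectors to $\Gamma$ at $g$ are the $ag+gb$ with $a,b\in\f q$, and
$$d\mu(ag+gb)=a_0\,\mu(g)+\mu(g)\,b_0.$$

\begin{stmt}{Lemma 5.2}
Let $\nu\in V$ be rational and let $g\in C$ be $\nu$-semistable.

{\rm (1)} We have $\f u^g=0$ and $T_gC+g\f q=T_gG_\s$.

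{\rm (2)} Suppose that $P(\nu)=Q$ and $g\in\Gamma$. Then $C$ and $\Gamma$
are transversal at $g$, and the orthogonal complement of
$\mu(g)^{-1}d\mu(T_g(C\cap\Gamma))$ in $\f l$ is $\{\xi_0\mid\xi\in\f q^g\}$.
\end{stmt}

Proof. (1) Proposition 3.5 and Lemma 3.4, applied to $E=\f g$, give
$\f u^g=0$. The orthogonal complements of $g^{-1}T_gC$ and of $\f q$ are
$\f g^g$ and $\f u$, which gives the second statement.

(2) Transversality follows from (1). Let $\xi\in\f q^g$. Then $\xi_0$
commutes with $\mu(g)$, and for $\mathsf v=ag+gb\in T_g\Gamma$ we get
$$(g^{-1}\mathsf v,\xi)=(a_0+b_0,\xi_0)=(\mu(g)^{-1}d\mu(\mathsf v),\xi_0).$$
The left side is zero when $\mathsf v\in T_gC$. Conversely, let $\eta$ be
in the orthogonal complement. The form
$(\mu(g)^{-1}d\mu(\mathsf v),\eta)$ on $T_g\Gamma$ extends to a form
$(g^{-1}\mathsf v,\xi)$ which vanishes on $T_gC$. Then $\xi\in\f g^g$, and
restriction to $g\f q$ shows that $\xi\in\eta+\f u$. \qed

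\subsection*{5.3}
For the rest of the section, $\nu$ is a cocharacter with $P(\nu)=Q$, and
$N$ is an irreducible component of $C\cap\Gamma$ containing a
$\nu$-semistable element. Let $\Omega$ be an algebraic closure of
$k(N)(t)$, and let $\gamma\in N(\Omega)$ be the generic point. It is
$\nu$-semistable. Put
$$x=\gamma\,\nu(t)^{-1},\qquad y=\mu(x)=\mu(\gamma)\,\nu(t)^{-1}.$$
Take $Y=N$ in 4.1, and choose a valuation $\val$ of $\Omega$ centered at
the generic point of a component of $N_\nu\subset\cY$. Let $\cR$ be its
ring; a bar now denotes reduction to the residue field of $\cR$. By
Proposition 4.4, $x\in\Gamma(\cR)$, and so $y\in(Ln)(\cR)$.

Choose $\dim N$ functions in $k[G_\s]$ whose values at $\bar x$ are
algebraically independent, and let $z_i$ be their values at $x$. Then
$\Omega$ is algebraic over $k(z)(t)$, and on this subfield $\val$ is the
$t$-adic valuation. So we may regard $\Omega$ as a valued subfield of the
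field of Puiseux series in $t$ over $\overline{k(z)}$.

The map $\partial\mapsto\partial\gamma$ identifies the $k(t)$-derivations of
$\Omega$ with $T_\gamma N$. Call such a derivation \emph{bounded} if
$x^{-1}\partial x\in\f g(\cR)$. In that case $\partial z_i\in\cR$. The
derivations $\partial/\partial z_i$ act on Puiseux series coefficientwise,
so a bounded derivation satisfies
\begin{equation}\label{bdd}
\val(\partial f)\ge\val(f)\qquad\text{for all }f\in\Omega.
\end{equation}
For $\xi\in\f q(\Omega)$ define the $k(t)$-derivation $\partial_\xi$ by
$\partial_\xi\gamma=\xi\gamma-\gamma\xi$. Then
$\partial_\xi y=\xi_0y-y\xi_0$.

\begin{stmt}{Lemma 5.4}
Let $f\in\Omega^\times$ satisfy $\partial_\xi f=0$ for all
$\xi\in\f u(\Omega)$. Then there is a bounded derivation $\partial$ such that
$$(y^{-1}\partial y,\xi)=\partial_\xi f/f\qquad\text{for all }\xi\in\f l(\Omega).$$
\end{stmt}

Proof. The bounded derivations form a direct summand of $\f g(\cR)$.
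By \eqref{bdd}, there is therefore an $a\in\f g(\cR)$ with
$\partial f/f=(a,x^{-1}\partial x)$ for all $k(t)$-derivations $\partial$. Put
$b=\Ad(x)a\in\f g(\cR)$ and $\tau=\Ad\nu(t)$. For $c\in\f g(\Omega)$, the
tangent vector $c\gamma-\gamma c$ at $\gamma$ corresponds to the vector
$cx-x\,\tau(c)$ at $x$. So
$$\partial_\xi f/f=(b-\tau^{-1}a,\xi)\qquad\text{for }\xi\in\f q(\Omega).$$
The hypothesis on $f$ says that $\tau(b_-)=a_-$. For $c=-b_--b_0$ we
obtain
$$cx-x\,\tau(c)=b_+\,x+x\,(b_0-a_0-a_+).$$
This vector is integral and tangent to $\Gamma$. By transversality,
$c\gamma-\gamma c\in T_\gamma N$. The corresponding derivation is bounded,
and it satisfies $y^{-1}\partial y=b_0-a_0$. \qed

\subsection*{5.5}
Let $\Omega_1$ be the algebraic closure of $k(y)$ in $\Omega$, and let
$\cR_1=\cR\cap\Omega_1$. Let $T_0$ be the identity component of $T^n$. As
$n$ normalizes $T$ and $B\cap L$, every semisimple element of $Ln$ is
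$L$-conjugate to one of $T_0n$ (see \cite[\S7]{St2}). So over $\Omega_1$ we
can write
$$y=h\,y'h^{-1},\qquad y'=s\exp(e),$$
with $h\in L$, $s\in T_0n$, and $e$ nilpotent in $\f m=\f l^s$. The
eigenvalues of $y$ are units, so $s\in(T_0n)(\cR_1)$.

The algebra $\f m$ is a sum of joint eigenspaces of $T_0$ and $n$, so it
is defined over $k$. Let $M$ be the corresponding connected group. It
has maximal torus $T_0$; let $A$ be its connected center. The roots of
$M$ take values in $k$ on $sn^{-1}$. Hence
$s^{-1}\partial s\in\f a(\Omega)$ for every $k$-derivation $\partial$ of
$\Omega$. For $\eta\in\f m(\Omega)$ we then have
\begin{multline}\label{jordan}
(y^{-1}\partial y,\Ad(h)\eta)=(h^{-1}\partial h,(\Ad y'-1)\eta)\\
+(s^{-1}\partial s,\eta)+(\exp(-e)\,\partial\exp(e),\eta).
\end{multline}
If $\eta\in\f a(\Omega)$, only the middle term on the right survives.

\begin{stmt}{Lemma 5.6}
There are $s_0\in(T_0n)(k)$ and a subtorus $A_1\subset A$ such that both
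$s$ and $\bar s$ are generic points, over $k$, of $s_0A_1$.
\end{stmt}

Proof. Put $\gamma'=h^{-1}\gamma h$. Let $N'$ be the smallest closed
$k$-subvariety of $G_\s$ which contains $\gamma'$ and is stable under
conjugation by $AU$. It is irreducible, and each of its nonempty
$AU$-stable open subsets contains $\gamma'$. Let $\Xi$ be the set of
characters $\chi$ of $A$ for which there is a nonzero
$\phi\in k[N']^U$ with $\phi(aga^{-1})=\chi(a)\phi(g)$. Let $A_0$ be the
identity component of their common kernel. Let $A_1$ be the subtorus
whose Lie algebra is the orthogonal complement of $\f a_0$ in $\f a$.
Thus $\f a_1$ is spanned by the vectors $\chi^*\in\f a$ dual to the
$\chi\in\Xi$.

The field $k(N')^U$ is the fraction field of $k[N']^U$, so $A_0$ acts
trivially on it. By Rosenlicht's theorem, $A_0$ preserves the $U$-orbit
of $\gamma'$. The stabilizer of $\gamma'$ in $A_0U$ thus maps onto $A_0$,
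and so contains $uA_0u^{-1}$ for some $u\in U(\Omega)$. Let $\eta$ be a
cocharacter of $A_0$. Semistability of $\gamma'$, tested on the points
$u\eta$ and $u(-\eta)$ of the building, gives $(\eta,\nu)=0$. Lemma 5.2(2),
applied to $\Ad(hu)\eta\in\f q^\gamma$, gives
$(\mu(\gamma)^{-1}\partial\mu(\gamma),\Ad(h)\eta)=0$ for every
$k$-derivation $\partial$ of $\Omega$. Now
$$y^{-1}\partial y=\mu(\gamma)^{-1}\partial\mu(\gamma)-(\partial t/t)\,\nu.$$
So \eqref{jordan} shows that $s^{-1}\partial s\in\f a_1(\Omega)$ for all
such $\partial$. The characters of $T_0/A_1$ therefore take values in $k$
on $sn^{-1}$. That is, $s\in s_0A_1(\Omega)$ for some $s_0$ defined over $k$.

Next let $\chi\in\Xi$, choose $\phi$ as above, and put
$f=\phi(\gamma')\neq0$. If $\xi\in\f u(\Omega)$, or if $\xi=\Ad(h)\eta$ with
$\eta\in\f a(\Omega)$, then $\partial_\xi$ kills $y$ and hence $h$. So
$\partial_\xi f=0$ in the first case, and
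$\partial_\xi f=(\chi^*,\eta)f$ in the second. By Lemma 5.4 and
\eqref{jordan}, some bounded derivation satisfies
$s^{-1}\partial s=\chi^*$. By \eqref{bdd}, the ideal of functions in
$k[s_0A_1]$ which vanish at $\bar s$ is then stable under all invariant
vector fields. Being proper, this ideal is zero. \qed

\begin{stmt}{Lemma 5.7}
The elements $h$ and $e$ can be chosen integral, in such a way that both
$e$ and $\bar e$ are $M$-conjugate to the same element $e_0\in\f m(k)$.
\end{stmt}

Proof. By Lemma 5.6, the algebraic closure $k_1$ of $k(s)$ is contained
in $\cR_1$. The semisimple part of $y$ is a polynomial in $y$ with
coefficients in $k_1$, so it is an $\cR_1$-point of the closed $L$-orbit
of $s$. The orbit map is smooth over $k_1$, and $\cR_1$ is strictly
henselian. Hence we may take $h\in L(\cR_1)$, and then
$e\in\f m(\cR_1)$.

Choose $e_0\in\f m(k)$ conjugate to $e$, and an $\f{sl}_2$-triple for
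it. This gives a grading $\f m=\bigoplus\f m_i$ and a parabolic subgroup
$P\subset M$ with Lie algebra $\f p=\f m_{\ge0}$. Put $\f n=\f m_{\ge2}$. For
$e'\in\f n$, with component $e'_2$ in $\f m_2$, let
$$\Theta(e')=\det\bigl((\ad e'_2)^2:\f m_{-2}\to\f m_2\bigr).$$
This polynomial is a semi-invariant of $P$. By the Jacobson--Morozov
theory (see \cite[Ch.~3, 4]{CM}), the set $\Theta\neq0$ is the $P$-orbit of
$e_0$, and its elements satisfy $[\f p,e']=\f n$ and
$\f m^{e'}\subset\f p$. Since $M(\Omega_1)=M(\cR_1)P(\Omega_1)$, we may assume
that $e\in\f n(\cR_1)$ and $\Theta(e)\neq0$. It remains to show that
$\Theta(e)$ is a unit.

Let $c\in\f n(\cR)$. Choose $\eta\in(\f p\cap[\f m,\f m])(\Omega)$ with
$[\eta,e]=c$, and put $\xi=\Ad(h)\eta$. For this $\eta$, the last two terms
of \eqref{jordan} vanish. Moreover
$$(\Ad y'-1)\eta=-\sum_{j\ge0}\frac{(\ad e)^jc}{(j+1)!}$$
is integral. So $(y^{-1}\partial y,\xi)\in\cR$ for every bounded $\partial$.
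Lemma 5.4 applies to all $f\in\Omega_1^\times$, and it gives
$$\val(\partial_\xi f)\ge\val(f)\qquad\text{for all }f\in\Omega_1.$$
In particular, $b=h^{-1}\partial_\xi h$ is integral.

We have $\partial_\xi y'=[\eta-b,y']$. Also $\partial_\xi s=0$, because
$\partial_\xi$ kills the eigenvalues of $y$. So
$(\Ad y'^{-1}-1)(\eta-b)\in\f m$. As $\Ad y'^{-1}-1$ is invertible on
$\f l/\f m$, we get $\eta-b\in\f m$ and
$$\partial_\xi e=[\eta-b,e]=c-[b,e].$$
The left side lies in $\f n$, so $b\in\f p(\cR)$. By semi-invariance,
$d\Theta_e([b,e])\in\cR\,\Theta(e)$. We also know that
$\partial_\xi\Theta(e)\in\cR\,\Theta(e)$. Hence
$d\Theta_e(c)\in\cR\,\Theta(e)$. As $c$ was arbitrary, every partial
derivative of $\Theta$ at $e$ has valuation at least $\val\Theta(e)$.

The coordinates of $e$ are power series in some root $\pi$ of $t$. The
chain rule now gives $\val(d\Theta(e)/d\pi)\ge\val\Theta(e)$. In
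characteristic zero this forces $\val\Theta(e)=0$. \qed

\begin{stmt}{Proposition 5.8}
We have $\mu(N)\subset\cl\bigl(\mu(N_\nu\cap\Gamma)\bigr)$.
\end{stmt}

Proof. The right side is stable under conjugation by $L$ and contains
$\bar y$. By Lemmas 5.6 and 5.7 it contains $s_0A_1\exp(e_0)$, and hence
$y$. But $y$ is the image of the generic point of $N\times\mathbb G_m$
under $(g,t)\mapsto\mu(g)\nu(t)^{-1}$. \qed

\section{Conjugacy classes and Demazure operators}

\subsection*{6.1}
We keep $k$ of characteristic zero. In this section we replace $G$ by
its simply connected cover, lift $\s$, and replace $C$ by a class lying
over it. This does not affect semistability or double cosets. Let
$\Lambda$ be the weight lattice.

Choose an element $s\exp(e)\in C$, with $s\in T^\s\s$ and $e$ nilpotent
in $\f g^s$. The group $M=G^s$ is connected \cite[8.1]{St2}, with maximal
torus $T^\s$. We may assume that $e$ belongs to an $\f{sl}_2$-triple
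whose neutral element lies in the Lie algebra of $T^\s$. Let $\Phi_i$ be
the set of roots of $M$ of degree $i$, and let $\Phi_0^+$ be a positive
system in $\Phi_0$. Put
$$\Delta_C=\prod_{\alpha\in\Phi_0^+\cup\Phi_1}(1-\mathrm e^\alpha)
\in\mathbb Z[X^*(T^\s)].$$
McGovern \cite{M} proved that the multiplicity of a simple $M$-module
$E$ in $k[M\cdot e]$ is the constant term $\CT(\Delta_C\operatorname{ch}E)$.
Since $k[C]$ is induced from $k[M\cdot e]$, the multiplicity of a simple
$G$-module $E$ in $k[C]$ is
\begin{equation}\label{mult}
\CT\bigl(\Delta_C\cdot\operatorname{ch}E|_{T^\s}\bigr).
\end{equation}
The complement of $C$ in $\cl(C)$ has codimension at least two, so
$\hat C=\Spec k[C]$ is the normalization of $\cl(C)$.

\subsection*{6.2}
Let $D_i=(1-\mathrm e^{-\alpha_i})^{-1}(1-\mathrm e^{-\alpha_i}s_i)$ be the
Demazure operators on $\mathbb Z[\Lambda]$. For a reduced expression
$v=s_{i_1}\cdots s_{i_r}$, put $D_v=D_{i_1}\cdots D_{i_r}$. The ring
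$\mathbb Z[\Lambda]$ is free over $\mathbb Z[\Lambda]^W$ and has bases
$(a_j)$, $(b_j)$ which are dual for the pairing $D_{w_0}(ab)$, where $w_0$
is the longest element \cite[1.6]{KL}. For $\chi\in\Lambda$ set
$$\Tr(v,\chi)=\sum_jD_{w_0}\bigl(\mathrm e^\chi\,D_v(a_j)\,\s^{-1}(b_j)\bigr)\Big|_{T^\s}.$$
This is the trace of the operator $\s\,\mathrm e^\chi D_v$ on
$\mathbb Z[X^*(T^\s)]\otimes_{\mathbb Z[\Lambda]^W}\mathbb Z[\Lambda]$. We define
the integer
$$H_C(v,\chi)=\CT\bigl(\Delta_C\cdot\Tr(v,\chi)\bigr).$$

\begin{stmt}{Proposition 6.3}
Let $\nu$ be dominant and such that $\chi=(\nu,\cdot)$ lies in $\Lambda$. Let
$\Gamma$ be a double coset of $P=P(\nu)$, with dense cell $B\dot v\s B$.
Then $C\cap\Gamma$ contains a $\nu$-semistable element if and only if
$H_C(v,m\chi)\neq0$ for infinitely many $m\in\mathbb N$.
\end{stmt}

Proof. Identify $K^G(G/B)$ with $\mathbb Z[\Lambda]$, so that
$\mathrm e^\beta$ is the class of $\cL_\beta=G\times^Bk_{-\beta}$. The class of
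a $G$-module is then the character of its dual. Let $\cO_v$ be the
structure sheaf of the closure of $G\cdot(B,\dot vB)$ in
$G/B\times G/B$. By the Demazure character formula, it acts on
$K^G(G/B)$ by convolution as $D_v$. By the K\"unneth formula
\cite[1.6]{KL}, its class is therefore $\sum_jD_v(a_j)\boxtimes b_j$.

Writing points of $\hat C$ as their images in $G_\s$, consider
$$\hat C\times G/B\to G/B\times G/B,\qquad(g,hB)\mapsto(hB,\,gh\s^{-1}B).$$
This map pulls $a\boxtimes b$ back to $a\,\s^{-1}(b)$. By \eqref{mult},
$H_C(v,m\chi)$ is thus the $G$-invariant part of the Euler
characteristic of the derived pullback of $\cO_v$, twisted by
$\cL_\chi^m$. Let
$$\varphi:\hat C\times G/P\to G/P\times G/\s(P)$$
be the analogous map. The sheaf $\cO_v$ is the pullback of the structure
sheaf of an orbit closure $O$ in the target of $\varphi$, and $\cL_\chi$
is the pullback of an ample bundle $\cL$ on $G/P$. The projection
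formula gives
$$H_C(v,m\chi)=\sum_{i,j}(-1)^{i+j}
\dim H^i\bigl(\hat C\times G/P,\ L_j\varphi^*\cO_O\otimes\cL^m\bigr)^G.$$
The terms with $i>0$ vanish for large $m$, since $\hat C$ is affine.

We claim that $(g,P)$ is semistable for $\cL$, in the sense of invariant
theory, if and only if $g$ is $\nu$-semistable. Indeed, as $\hat C$ is
finite over $\cl(C)$, the point $g$ has a limit under a one-parameter
subgroup $\xi$ exactly when $g$ fixes the corresponding point of $\cB$. The
Mumford weight of the point $P\in G/P$ is $-(\xi,\nu)$. So the claim is the
Hilbert--Mumford criterion for varieties projective over an affine
variety \cite{GHH}.

Let $g\in\hat C$ be $\nu$-semistable. By Lemma 5.2(1), applied to its class,
the map $G\times\hat C\to(G_\s/P)\times\hat C$,
$(h,g')\mapsto(hg'h^{-1}P,g')$, is smooth at $(1,g)$. So its first component
is flat there. This component factors through the faithfully flat
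action map $G\times\hat C\to\hat C$. Hence $\hat C\to G_\s/P$ is flat at
$g$, and $\varphi$ is flat on the semistable locus.

The sheaves $L_j\varphi^*\cO_O$ with $j>0$ are therefore supported on the
unstable locus. The invariant sections of their twists form finitely
generated modules over $\bigoplus_mH^0(\hat C\times G/P,\cL^m)^G$, killed
by a power of the irrelevant ideal. So they vanish in large degrees.
We conclude that, for large $m$,
$$H_C(v,m\chi)=\dim H^0\bigl(\varphi^{-1}(O),\cL^m\bigr)^G.$$
This is nonzero for infinitely many $m$ exactly when $\varphi^{-1}(O)$ has
a semistable point, that is, when $\cl(C)\cap\cl(\Gamma)$ contains a
$\nu$-semistable element. Now use Proposition 4.4. \qed

\medskip
The proof also shows that $H_C(v,m\chi)$ is a nonnegative
quasi-polynomial in $m$ for large $m$.

\section{Proofs of the main results}

We return to the adjoint group and to the notation of 2.3.

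\begin{stmt}{Theorem 7.1}
{\rm (1)} $\bar C$ meets $Z^w_{J,\s}$ if and only if $C$ meets $\cS^w_J$.

{\rm (2)} Let $y\in Ln$. If $[y]_J\in\bar C$, then
$y\in\cl\bigl(\mu(C\cap\cS^w_J)Z(L_J)\bigr)$. In characteristic zero the
converse holds as well.
\end{stmt}

Proof. Assume that $[y]_J\in\bar C$. By Lemma 4.2, after multiplying $y$
by an element of $Z(L_J)$, we have $y\in C_\lambda$ with $\lambda\in V_J$.
Choose $\e$ and $\nu$ as in Lemma 4.5(2), so that $y\in C_\nu\cap QnQ$. By
Lemma 4.3 there is $x\in(QnQ)(\cO)$ with $\bar x=y$ and
$x\,t^{(1-\e)\nu}\in C(\cK)$. By Lemma 3.4,
$$\gamma=t^{\e n\nu}\,x\,t^{(1-\e)\nu}\,t^{-\e n\nu}$$
is a $\cK$-point of $C\cap\cS^w_J$. By \eqref{shift} we have
$\mu(x)=\mu(\gamma)\,t^{-\lambda}$, and this point specializes to $y$. This
proves the first statement of (2). As every orbit in the piece contains
a point $[y]_J$, it also proves the necessity in (1).

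Conversely, let $g\in C\cap QnQ$ be $\nu$-semistable, where $\nu\in V^w_J$,
and let $\lambda$ be as in Lemma 4.5(1). Let $N$ be a component of
$C\cap QnQ$ through $g$. By Proposition 4.4 and Lemma 4.5(1),
$\mu(N_\nu\cap QnQ)$ is a nonempty subset of $C_\lambda\cap Ln$. By Lemma
4.2, this completes the proof of (1). In characteristic zero,
Proposition 5.8 gives $\mu(g)\in C_\lambda$, as $C_\lambda$ is closed. So
$[\mu(g)]_J\in\bar C$. The set of $y\in Ln$ with $[y]_J\in\bar C$ is closed
and stable under $Z(L_J)$, and (2) follows. \qed

\medskip
Choose $z\in W$ with $\dot z^{-1}Q\dot z\supset B$. Let $v\in W$ be the
element for which $B\dot v\s B$ is dense in $\dot z^{-1}QnQ\dot z$. Let
$\Lambda^w_J$ be the set of weights of the form $(z^{-1}\nu,\cdot)$ with
$\nu\in V^w_J$. For $J=\varnothing$ we have $v=w$, and $\Lambda^w_J$ is the set of
regular dominant weights.

\begin{stmt}{Theorem 7.2}
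Assume that $k$ has characteristic zero. Then $\bar C$ meets $Z^w_{J,\s}$
if and only if there is a $\chi\in\Lambda^w_J$ such that
$$\CT\bigl(\Delta_C\cdot\Tr(v,m\chi)\bigr)\neq0$$
for infinitely many $m\in\mathbb N$. In particular, the set of pieces
meeting $\bar C$ depends only on $\Delta_C$.
\end{stmt}

Proof. Conjugate by $\dot z^{-1}$, and combine Theorem 7.1(1) with
Proposition 6.3. \qed

\medskip
By 3.2, it is enough to test one $\chi$ for each pattern of signs of the
numbers $\la\chi,u\omega_j\ra$, $u\in W$.

\begin{stmt}{Corollary 7.3}
Assume that $k$ has characteristic zero.

{\rm (1)} $\bar C$ meets $Z_{J,\s}$ if and only if $k[C]$ contains a simple
$G$-module whose highest weight has stabilizer $W_J$.

{\rm (2)} $\bar C$ contains $Z^w_{J,\s}$ if and only if some element of
$C\cap\cS^w_J$ has finite centralizer in $Q\cap[P_J,P_J]$.
\end{stmt}

Proof. (1) By Lemma 4.2, $\bar C$ meets $Z_{J,\s}$ if and only if
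$C_\lambda\neq\varnothing$ for some $\lambda\in V_J$. By Lemma 3.4 and
Proposition 3.5, this means that $C$ has a $\lambda$-semistable element. As
in the proof of Proposition 6.3, it means that some power of the
corresponding line bundle on $\Spec k[C]\times G/P_J$ has a nonzero
invariant section. Now apply the Borel--Weil theorem.

(2) By Theorem 7.1(2), the piece lies in $\bar C$ exactly when the map
$(C\cap\cS^w_J)\times Z(L_J)\to Ln$, $(g,a)\mapsto\mu(g)a$, is dominant.
Its source is smooth. By Lemma 5.2, its differential at $(g,a)$ is
surjective exactly when no nonzero element of $\f q^g$ is orthogonal to
the Lie algebra of $Z(L_J)$. \qed

\medskip
The last corollary holds in every characteristic.

\begin{stmt}{Corollary 7.4}
Let $w\in W^{\s(J)}$ be of minimal length in its $\s$-conjugacy class, and
assume that $w\s$ fixes no nonzero vector of $V$. Then
$Z^w_{J,\s}\subset\bar C$ if and only if $C$ meets $B\dot w\s B$.
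\end{stmt}

Proof. The sum of the positive coroots of $L$ is fixed by $n$, so $L=T$
and $Q$ is a Borel subgroup. The coset $Tn$ is a single $T$-conjugacy
class, so the piece is a single orbit. Fix $\nu\in V^w_J$. By Theorem
7.1(1), it suffices to show that $QnQ$ and $BnB$ meet the same classes,
and that all elements of $QnQ$ are $\nu$-semistable.

For regular $x\in V$ put
$\mathrm{Inv}(x)=\{\alpha\in R\mid\la\alpha,x\ra>0>\la n\alpha,x\ra\}$. Its
cardinality is the length of a $\s$-conjugate of $w$, so it is at least
$l(w)$. Let $\lambda\in V_J$. The sign of a root $\alpha$ relative to $B$
(resp.\ $Q$) is that of the first nonzero number $\la n^i\alpha,\lambda\ra$
with $i=0,1,2,\dots$ (resp.\ $i=0,-1,-2,\dots$). So $l(w)$ and
$|\mathrm{Inv}(\nu)|$ both count the changes from $+$ to $-$ in these
cyclic sequences, with zeros omitted. Hence $|\mathrm{Inv}(\nu)|=l(w)$.
Two elements of minimal length in an elliptic class are related by
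cyclic shifts (see \cite[\S4]{HN}). Cells related by a cyclic shift meet
the same classes, since $ab$ is conjugate to $ba$. This proves the first
claim.

Write $\nu=x-nx$. We show that $\la\alpha,x\ra\ge0$ for
$\alpha\in\mathrm{Inv}(\nu)$. By continuity we may move $\nu$ in its chamber
and assume that $x$ is regular. Consider the cyclic sequences
$\la n^i\alpha,x\ra$, one for each $n$-orbit in $R$. The elements of
$\mathrm{Inv}(\nu)$ mark their local maxima, while $|\mathrm{Inv}(x)|$ is the
number of their maximal runs of positive terms. Every such run contains
a local maximum, and $|\mathrm{Inv}(\nu)|\le|\mathrm{Inv}(x)|$. So all local
maxima are positive.

Now let $g\in QnQ$ fix $\xi\in\cB$. We may assume that $g\in Qn$. Put
$\zeta=\rho_Q(\xi)$ and $Q'=n^{-1}Qn$. Then
$\zeta=\rho_Q(n\xi)=n\,\rho_{Q'}(\xi)$. If two Borel subgroups $B_1,B_2$ are
adjacent along a root $\alpha$ of $B_1$, a computation in rank one gives
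$\rho_{B_2}(\xi)-\rho_{B_1}(\xi)\in\mathbb R_{\ge0}\,\alpha^\vee$. Following a
minimal gallery from $Q$ to $Q'$, we see that $n^{-1}\zeta-\zeta$ is a
nonnegative combination of the $\alpha^\vee$ with $\alpha\in\mathrm{Inv}(\nu)$.
Therefore
$$(\xi,\nu)=(\zeta,x-nx)=(\zeta-n^{-1}\zeta,x)\le0.\qquad\qed$$

\medskip
\noindent\emph{Remark.} 1. Let $\s=1$, let the characteristic be good, and
let $w$ be as in Corollary 7.4. By \cite{L2} there is a unipotent class
$\Phi(w)$ which meets $B\dot wB$ and lies in the closure of every
unipotent class meeting $B\dot wB$. So the closure of a unipotent class
contains $Z^w_{J,\s}$ if and only if it contains $\Phi(w)$. For Coxeter
elements $\Phi(w)$ is the regular class, and we recover the boundary
components of the unipotent variety found in \cite{H1}.

2. Let $G=PGL_4$ and $\s=1$ in characteristic zero, and let $C$ be
semisimple with exactly three distinct eigenvalues. Let
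$\chi=(\chi_1,\dots,\chi_4)$ be dominant, with integer entries of sum zero.
By the Gelfand--Tsetlin rule, its multiplicity in $k[C]$ is
$1+\min(\chi_1-\chi_2,\chi_3-\chi_4)$ if $\chi_2\ge0\ge\chi_3$, and zero
otherwise. For $\s=1$ we have $\Tr(w,\chi)=D_{w_0}(\mathrm e^\chi\psi_w)$,
where $\psi_w$ is the restriction of the class of $\cO_w$ to the diagonal.
With $\alpha_{ij}$ denoting the positive roots, the equations of the
Schubert varieties give
$$\psi_{2431}=(1-\mathrm e^{-\alpha_{13}})(1-\mathrm e^{-\alpha_{14}}),\qquad
\psi_{3412}=(1-\mathrm e^{-\alpha_{14}})^2.$$
For regular $\chi$ and large $m$, it follows that $H_C(2431,m\chi)$ is $1$ if
$\chi_3=0$ and $0$ otherwise, while $H_C(3412,m\chi)=0$. So $\bar C$ contains
the piece of $2431$ in the closed orbit and misses the piece of $3412$.
Yet $C$ meets the Bruhat cell of $3412$, as one sees in the subgroup
$GL_2\times GL_2$ on the indices $\{1,3\}$ and $\{2,4\}$. Thus
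semistability cannot be left out of Theorem 7.1, even for $w$ of full
support.

3. Section 5 uses characteristic zero in an essential way. We do not
know whether the converse in Theorem 7.1(2) holds in positive
characteristic. By part (1) it does hold on every piece which is a
single orbit, in particular for $J=\varnothing$.

\begin{thebibliography}{AMM}

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin and E. Meinrenken, \emph{Lie group
valued moment maps}, J. Differential Geom. 48 (1998).

\bibitem[Bo]{Bo} P. Boalch, \emph{Through the analytic halo: fission via
irregular singularities}, Ann. Inst. Fourier 59 (2009).

\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[C1]{C1} C. Cornut, \emph{Filtrations and buildings}, arXiv:1411.5567.

\bibitem[C2]{C2} C. Cornut, \emph{Mazur's inequality and Laffaille's theorem},
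arXiv:1509.00574.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Complete symmetric
varieties}, Lecture Notes in Math. 996, Springer, 1983.

\bibitem[GHH]{GHH} M. Gulbrandsen, L. Halle and K. Hulek, \emph{A relative
Hilbert--Mumford criterion}, Manuscripta Math. 148 (2015).

\bibitem[HKM]{HKM} T. Haines, M. Kapovich and J. Millson, \emph{Ideal triangles
in Euclidean buildings and branching to Levi subgroups}, arXiv:1011.6636.

\bibitem[H1]{H1} X. He, \emph{Unipotent variety in the group compactification},
Adv. Math. 203 (2006).

\bibitem[H2]{H2} X. He, \emph{The $G$-stable pieces of the wonderful
compactification}, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0412302.

\bibitem[HN]{HN} X. He and S. Nie, \emph{Minimal length elements of finite
Coxeter groups}, Duke Math. J. 161 (2012).

\bibitem[HT]{HT} X. He and J. F. Thomsen, \emph{Closures of Steinberg fibers in
twisted wonderful compactifications}, arXiv:math/0506087.

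\bibitem[KLM]{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{Polygons in
buildings and their refined side lengths}, arXiv:math/0406305.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Proof of the
Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).

\bibitem[La]{La} G. Laffaille, \emph{Groupes $p$-divisibles et modules
filtr\'es: le cas peu ramifi\'e}, Bull. Soc. Math. France 108 (1980).

\bibitem[Lo]{Lo} I. Losev, \emph{On fibers of algebraic invariant moment maps},
Transform. Groups 14 (2009).

\bibitem[L1]{L1} G. Lusztig, \emph{Parabolic character sheaves II}, Mosc. Math.
J. 4 (2004).

\bibitem[L2]{L2} G. Lusztig, \emph{From conjugacy classes in the Weyl group to
unipotent classes}, Represent. Theory 15 (2011).

\bibitem[M]{M} W. McGovern, \emph{Rings of regular functions on nilpotent
orbits and their covers}, Invent. Math. 97 (1989).

\bibitem[Sp]{Sp} T. A. Springer, \emph{Some subvarieties of a group
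compactification}, in: Algebraic groups and homogeneous spaces, Tata Inst.
Fund. Res., 2007.

\bibitem[St]{St2} R. Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80 (1968).

\bibitem[Str]{Str} E. Strickland, \emph{A vanishing theorem for group
compactifications}, Math. Ann. 277 (1987).

\end{thebibliography}

\end{document}
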